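\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Solutions of the YBE through a cyclic module]{Classifying finite indecomposable involutive solutions to the Yang--Baxter equation with abelian permutation group through a cyclic module}
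\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Castelli and Trappeniers, of finite indecomposable involutive solutions to the Yang--Baxter equation with abelian permutation group. Such a solution is a cyclic module over the group ring of its permutation group, and hence a commutative ring with identity. This ring is generated by a nilpotent element $t$, and the solution is $\sigma_u(v)=v+(1+tu)(1+tv)$. The parametrisation by orbits of matrices follows, as does the number of isomorphism classes of multipermutation level at most $3$. The proof uses no brace theory and treats all finite sizes at once.
\end{abstract}

\maketitle

\section{Introduction}

Drinfel'd \cite{Dri92} proposed the study of set-theoretic solutions to the Yang--Baxter equation, and the theory of the involutive ones was founded by Gateva-Ivanova and Van den Bergh \cite{GV98} and by Etingof, Schedler and Soloviev \cite{ESS99}. Indecomposable solutions with abelian permutation group have been classified in several stages. Castelli, Pinto and Rump \cite{CPR20} treated those whose size is a product of two primes. Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio settled multipermutation level $2$ in \cite{JPZ21} and cyclic permutation groups in \cite{JPZ22}. Rump \cite{Rum23} reduced the general problem to one about braces with a transitive cycle base.

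Castelli and Trappeniers \cite{CT23} then described all finite solutions in this class. Their main classification theorem \cite[Theorems 7.16 and 7.26]{CT23} builds the solutions from certain triangular matrices and identifies the isomorphism classes with the orbits of a group acting on these matrices. They count the orbits up to multipermutation level $3$ in \cite[Theorem 7.30]{CT23}. Their proof passes from a solution to its permutation brace, and returns by the construction and isomorphism theorems of Bachiller, Ced\'o and Jespers \cite{BCJ16}. On the way it uses a theorem on generators of multipermutation skew braces, a comparison of the retractions of a solution with the socle series of its brace, and the correspondence between two-sided braces and radical rings \cite{Rum07}.

We prove these classification results without any of those tools, by answering two questions directly.
\begin{enumerate}
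\item How does one read off a ring from the solution?
\item Which ring operations does an isomorphism of solutions preserve?
\end{enumerate}
\cref{sec:prelim} fixes the terminology. The only fact about solutions that enters the argument is the usual restatement \eqref{eq:cycle} of the braid equation. In \cref{sec:rings} we answer the two questions, in \cref{thm:representation,thm:isomorphism}. In \cref{sec:classification} we put the defining ideal of the ring in Hermite normal form. This gives the classification, \cref{thm:main}, and the enumeration. The other results of \cite{CT23}, on general skew braces, subsolutions, automorphism groups and infinite solutions, are not considered here.

Several ingredients have earlier sources. The maps $T_x$ in the proof of \cref{thm:representation} express the recursion behind the $I$-structures of \cite{GV98} and the bijective cocycles of \cite{ESS99}, and they generate the additive group of the permutation brace. Using commutativity on a cocycle to obtain a ring multiplication is an idea found in \cite{CDS06} and \cite{Rum07}. The solutions and the matrices are those of \cite{CT23}, and \cref{thm:isomorphism} is a ring-theoretic form of the isomorphism criteria in \cite{BCJ16,Rum23,CT23}. The simplification comes from viewing the group generated by the $T_x$ as a cyclic module. This makes it a ring \emph{with identity}, and commuting with the element that corresponds to the identity yields both the generator $t$ and the formula for the solution.

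\section{Preliminaries}\label{sec:prelim}

Throughout, a \emph{solution} $(X,r)$ is a finite nonempty set $X$ with a map
\[
r\colon X^2\to X^2,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
\]
such that $r^2=\id$, all $\sigma_x$ and $\tau_y$ are bijective, and $r\times\id$ and $\id\times r$ satisfy the braid equation. Involutivity forces $\tau_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)$. Conversely, given permutations $\sigma_x$ of $X$, define $\tau_y$ by this formula. One obtains a solution if and only if every $\tau_y$ is bijective and
\begin{equation}\label{eq:cycle}
\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}\qquad\text{for all }x,y\in X;
\end{equation}
see \cite[Proposition 1]{Rum05} or \cite[Proposition 2]{CJO14}. An \emph{isomorphism} of solutions is a bijection $F$ with $F(\sigma_x(y))=\sigma_{F(x)}(F(y))$ for all $x,y$.

The \emph{permutation group} $\G(X,r)$ is generated by the $\sigma_x$, and $(X,r)$ is \emph{indecomposable} if this group is transitive. Recall that a transitive abelian permutation group is regular. The \emph{retraction} $\Ret(X,r)$ is the quotient solution in which $x$ and $y$ are identified when $\sigma_x=\sigma_y$. (In \cite{CT23} these notions are defined using both $\sigma$ and $\tau$. For involutive solutions this makes no difference, by \cite[Proposition 2.2]{ESS99}.) A solution has \emph{multipermutation level} at most $n$ if $|\Ret^n(X,r)|=1$. It has \emph{type} $(m_1,\dots,m_n)$ if moreover
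\[
|\Ret^{i-1}(X,r)|=m_i\,|\Ret^i(X,r)|\qquad\text{for }1\le i\le n.
\]
Rings are commutative with identity unless stated otherwise, and the zero ring is allowed.

\section{Solutions and rings with a nilpotent generator}\label{sec:rings}

\begin{definition}
A pair $(R,t)$ is \emph{admissible} if $R$ is a finite ring, $t\in R$ is nilpotent, and every element of $R$ is an integer polynomial in $t$. We write $S(R,t)$ for the set $R$ with the maps
\[
\sigma_u(v)=v+(1+tu)(1+tv).
\]
\end{definition}

For an admissible pair, put $\bar u=1+tu$ and $u\circ v=u+v+tuv=u+\bar u v$. The operation $\circ$ is commutative and associative with neutral element $0$. Each $\bar u$ is a unit, so $(R,\circ)$ is an abelian group. We have
\begin{equation}\label{eq:sigma}
\overline{u\circ v}=\bar u\,\bar v,\qquad \sigma_u(v)=\bar u\circ v=v+\overline{u\circ v}.
\end{equation}
Since $R=\Z+tR$ is finite, every element of $R$ is a sum of elements of $1+tR$.

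\begin{proposition}\label{prop:construction}
If $(R,t)$ is admissible, then $S(R,t)$ is an indecomposable solution whose permutation group is the group of translations of $(R,\circ)$. Moreover, $|\Ret^kS(R,t)|=|t^kR|$ for all $k\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, $\sigma_x$ is the $\circ$-translation by $\bar x$. If $z=\sigma_x^{-1}(y)$, then $\sigma_x\sigma_z$ is the translation by
\[
\bar x\circ\bar z=\bar x+\overline{\bar x\circ z}=\bar x+\bar y.
\]
This is symmetric in $x$ and $y$, which proves \eqref{eq:cycle}. The equation $\tau_y(x)=z$ means $x=\sigma_{\sigma_x(y)}(z)=z+\bar y\bar z(1+t+t^2x)$. It has exactly one solution $x$, because $1-t^2\bar y\bar z$ is a unit. So $S(R,t)$ is a solution.

For fixed $v$, the elements $\sigma_u(v)$ run through $v+(1+tR)$, by \eqref{eq:sigma}. Hence the permutation group is transitive, and so it contains all the translations.

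Finally, $\sigma_u=\sigma_v$ if and only if $tu=tv$. Thus $\Ret S(R,t)=S(R/\Ann(t),t)$. By induction $\Ret^kS(R,t)=S(R/\Ann(t^k),t)$, which has size $|t^kR|$.
\end{proof}

The converse is the central step of the classification.

\begin{theorem}\label{thm:representation}
Every indecomposable solution $(X,r)$ with abelian permutation group is isomorphic to $S(R,t)$ for some admissible pair $(R,t)$.
\end{theorem}

\begin{proof}
Let $G=\G(X,r)$ and fix $o\in X$. For $x\in X$ define
\[
T_x\colon G\to G,\qquad T_x(g)=g\,\sigma_{g^{-1}(x)}.
\]
With $x'=g^{-1}(x)$ and $y'=g^{-1}(y)$ we have $T_yT_x(g)=g\,\sigma_{x'}\sigma_{\sigma_{x'}^{-1}(y')}$, so the $T_x$ commute by \eqref{eq:cycle}. Since $T_{g(z)}(g)=g\sigma_z$ and the $\sigma_z$ generate the finite group $G$, the only nonempty subset of $G$ stable under all the $T_x$ is $G$. The image of each $T_x$ is such a subset. Hence the $T_x$ are permutations, and they generate a transitive abelian group $R$, which we write additively. As $R$ is regular, there is a bijection $c\colon G\to R$, where $c(g)$ is the element sending $\id$ to $g$. In particular $c(\sigma_x)=T_x$.

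Let $L_g$ be left multiplication by $g$ on $G$. Then $L_gT_xL_g^{-1}=T_{g(x)}$. So $g\cdot a=L_gaL_g^{-1}$ makes $R$ a $\Z G$-module, and $T_o$ generates this module because $G$ is transitive. Since $\Z G$ is commutative, we may identify $R$ with the ring $\Z G/\Ann(T_o)$. Then $T_o=1$, and $g$ acts as multiplication by its image $\tilde g=T_{g(o)}$. The permutation $g\cdot c(h)$ sends $g$ to $gh$, and therefore
\begin{equation}\label{eq:cocycle}
c(gh)=c(g)+\tilde g\,c(h).
\end{equation}

Put $s=\sigma_o$ and $t=\tilde s-1$, and note that $c(s)=1$. By \eqref{eq:cocycle}, the equality $gs=sg$ reads $c(g)+\tilde g=1+(1+t)c(g)$, that is,
\begin{equation}\label{eq:key}
\tilde g=1+t\,c(g)\qquad\text{for all }g\in G.
\end{equation}
As $c$ is onto, $1+tR$ consists of units. Some power $e=t^k$ with $k\geq 1$ is idempotent, and $e(1-e)=0$ then forces $e=0$. The elements $\tilde g$ span $R$, so $R=\Z+tR$. Iterating gives $R=\Z+\Z t+\dots+\Z t^{k-1}$. Thus $(R,t)$ is admissible.

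Since $G$ is regular, $F(g(o))=c(g)$ defines a bijection $F\colon X\to R$. For $x=g(o)$ and $y=h(o)$ we have $\sigma_x(y)=h\sigma_x(o)$ and $c(\sigma_x)=\tilde g$. Hence \eqref{eq:cocycle} and \eqref{eq:key} give
\[
F(\sigma_x(y))=c(h)+\tilde h\,\tilde g=F(y)+(1+tF(x))(1+tF(y)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:isomorphism}
Let $(R',t')$ and $(R,t)$ be admissible and let $w\in R$. There is an isomorphism $S(R',t')\to S(R,t)$ sending $0$ to $w$ if and only if there is a ring isomorphism $R'\to R$ sending $t'$ to $t+t^2w$.
\end{theorem}

\begin{proof}
Suppose first that $w=0$. A ring isomorphism sending $t'$ to $t$ is clearly an isomorphism of solutions. Conversely, let $F$ be an isomorphism of solutions with $F(0)=0$. From $\sigma_u(0)=\bar u$ we get $F(\bar u)=\overline{F(u)}$. Conjugation by $F$ identifies the permutation groups, in which the translation by $u$ is the only element sending $0$ to $u$. Hence $F(u\circ v)=F(u)\circ F(v)$. Given $v\in R'$ and $e\in1+t'R'$, choose $u$ with $e=\overline{u\circ v}$. By \eqref{eq:sigma},
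\[
F(v+e)=F(\sigma_u(v))=F(v)+\overline{F(u)\circ F(v)}=F(v)+F(e).
\]
Every element of $R'$ is a sum of such elements $e$, so $F$ is additive. Now $F(\bar u)=\overline{F(u)}$ gives $F(1)=1$ and $F(t'u)=tF(u)$. Thus $F(f(t'))=f(t)$ for every integer polynomial $f$, and $F$ is the required ring isomorphism.

For general $w$, put $t_w=t+t^2w=t\bar w$. Since $t_wR=tR$, we have $R=\Z+t_wR$, and so $(R,t_w)$ is admissible. The bijection $\theta(v)=w+\bar w^2v$ satisfies $1+t\theta(v)=\bar w(1+t_wv)$, whence
\[
\theta(v)+(1+t\theta(u))(1+t\theta(v))=\theta\bigl(v+(1+t_wu)(1+t_wv)\bigr).
\]
So $\theta\colon S(R,t_w)\to S(R,t)$ is an isomorphism sending $0$ to $w$. Composing with $\theta^{\pm1}$ reduces the statement to the first case.
\end{proof}

\section{Finite indecomposable solutions with abelian permutation group}\label{sec:classification}

Fix positive integers $m_1,\dots,m_n$. Let $P=\Z[t]/(t^n)$, identified with $\Z^n$ through the basis $1,t,\dots,t^{n-1}$. For an integer $n\times n$ matrix $M$, let $f_1,\dots,f_n\in P$ be its rows and let $J_M$ be their $\Z$-span.

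\begin{definition}[{\cite[Definition 7.14]{CT23}}]\label{def:M}
The set $\M(m_1,\dots,m_n)$ consists of the upper triangular integer matrices $M$ with diagonal $(m_1,\dots,m_n)$ such that
\begin{enumerate}
\item $0\le M_{ij}<m_j$ for $i<j$,
\item $tf_i\in\Z f_{i+1}+\dots+\Z f_n$ for $1\le i\le n$.
\end{enumerate}
\end{definition}

We say that an ideal $J$ of $P$ has \emph{type} $(m_1,\dots,m_n)$ if $t^iP+J$ has index $m_i$ in $t^{i-1}P+J$ for $1\le i\le n$.

\begin{lemma}\label{lem:hermite}
The map $M\mapsto J_M$ is a bijection from $\M(m_1,\dots,m_n)$ to the set of ideals of $P$ of type $(m_1,\dots,m_n)$.
\end{lemma}

\begin{proof}
By the Hermite normal form, a subgroup $J$ of finite index in $P$ equals $J_M$ for a unique upper triangular $M$ with positive diagonal and $0\le M_{ij}<M_{jj}$ for $i<j$. Then $J\cap t^iP$ is spanned by $f_{i+1},\dots,f_n$. Hence $t^iP+J$ has index $M_{ii}$ in $t^{i-1}P+J$, and $tJ\subseteq J$ is equivalent to condition (2).
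\end{proof}

For $w\in P$, the substitution $\phi_w\colon t\mapsto t+t^2w$ is unitriangular on the basis of $P$, so it is a ring automorphism. These substitutions form the group $\Gamma_n$ of automorphisms of $P$ that induce the identity on $P/t^2P$. The group $\Gamma_n$ preserves each $t^iP$ and therefore permutes the ideals of a given type. By \cref{lem:hermite} it acts on $\M(m_1,\dots,m_n)$. Let $\cO(M)$ be the orbit of $M$, and let $N(m_1,\dots,m_n)$ be the number of isomorphism classes of indecomposable solutions of type $(m_1,\dots,m_n)$ with abelian permutation group.

\begin{theorem}\label{thm:main}
Every indecomposable solution with abelian permutation group has finite multipermutation level. The map $M\mapsto S(P/J_M,t)$ induces a bijection from the orbits of $\Gamma_n$ on $\M(m_1,\dots,m_n)$ to the isomorphism classes of such solutions of type $(m_1,\dots,m_n)$. In particular,
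\[
N(m_1,\dots,m_n)=\sum_{M\in\M(m_1,\dots,m_n)}\frac1{|\cO(M)|}.
\]
\end{theorem}

\begin{proof}
By \cref{prop:construction,thm:representation}, the indecomposable solutions with abelian permutation group are, up to isomorphism, exactly the $S(R,t)$, and $|\Ret^kS(R,t)|=|t^kR|$. So they have finite multipermutation level. Those of type $(m_1,\dots,m_n)$ are the $S(P/J,t)$ with $J$ of that type, that is, the $S(P/J_M,t)$.

By \cref{thm:isomorphism}, $S(P/J',t)\cong S(P/J,t)$ if and only if, for some $w\in P$, there is a ring isomorphism $P/J'\to P/J$ sending $t$ to $t+t^2w$. This says exactly that $\phi_w(J')=J$.
\end{proof}

\begin{remark}
For $m_i=p^{d_i}$, \cref{thm:main} is \cite[Theorems 7.16 and 7.26]{CT23}, with the same solutions and the same orbits. That paper works in the ring without identity $F_n=t\Z[t]/(t^{n+1})$, in which the rows of $M$ span $I_M=tJ_M$. The bijection $P/J_M\to F_n/I_M$, $u\mapsto tu$, turns our formula into $\sigma_a(b)=b+(t+ta)+(t+ta)b$, which is the solution used there. The group used there, $\Aut(F^*_{n,p^d})$ with $d=\sum d_i$, consists of the substitutions $t\mapsto t+t^2w$ on $F_n/p^dF_n$. Working modulo $p^d$ changes nothing, since $p^dF_n\subseteq I_M$. Such a substitution sends $tJ_M$ to $t(1+tw)\phi_w(J_M)=t\phi_w(J_M)$, so it acts on matrices as $\phi_w$ does.
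\end{remark}

The number of matrices, found for prime powers in \cite[Proposition 7.18]{CT23}, is also quickly obtained.

\begin{proposition}\label{prop:size}
If $m_n\mid\dots\mid m_2\mid m_1$, then $|\M(m_1,\dots,m_n)|=m_2\cdots m_n$. Otherwise $\M(m_1,\dots,m_n)$ is empty.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, the rows $f_2,\dots,f_n$ amount to a matrix in $\M(m_2,\dots,m_n)$. Fix them and let $K$ be the ideal that they span. Multiplication by $t$ is an endomorphism $\mu$ of the finite group $V=tP/K$. Its cokernel is cyclic of order $m_2$, generated by $t$, so its kernel also has order $m_2$. By \cref{def:M}, the choices of $f_1-m_1$ correspond to the $v\in V$ with $\mu(v)=-m_1t+K$. There are $m_2$ of these if $m_2\mid m_1$, and none otherwise. The result follows by induction.
\end{proof}

\subsection{Explicit calculations}

From now on we assume that $m_n\mid\dots\mid m_1$.

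\subsubsection{The case $n=2$}

Here $t^2=0$, so $\Gamma_2$ is trivial and $N(m_1,m_2)=m_2$. Summing over the types of a given size recovers the enumeration in \cite{JPZ21}.

\subsubsection{The case $n=3$}

Put $q=m_1/m_2$. The matrices in $\M(m_1,m_2,m_3)$ are
\[
\begin{pmatrix} m_1&\alpha&\delta\\ 0&m_2&\beta\\ 0&0&m_3\end{pmatrix},
\qquad 0\le\alpha<m_2,\quad 0\le\beta,\delta<m_3,\quad \alpha\equiv q\beta\pmod{m_3}.
\]
The group $\Gamma_3$ consists of the substitutions $t\mapsto t+kt^2$ with $k\in\Z$. Such a substitution fixes $f_3$, adds $km_2t^2\in\Z f_3$ to $f_2$, and adds $k\alpha t^2$ to $f_1$. It therefore fixes $\alpha$ and $\beta$, and replaces $\delta$ by $\delta+k\alpha$ modulo $m_3$. So each pair $(\alpha,\beta)$ accounts for $\gcd(\alpha,m_3)=\gcd(q\beta,m_3)$ orbits, and each $\beta$ occurs with $m_2/m_3$ values of $\alpha$. This gives the first part of the next theorem. The second part is \cite[Theorem 7.30]{CT23}.

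\begin{theorem}\label{thm:three}
If $m_3\mid m_2\mid m_1$, then
\[
N(m_1,m_2,m_3)=\frac{m_2}{m_3}\sum_{\beta=0}^{m_3-1}\gcd\Bigl(\frac{m_1}{m_2}\,\beta,\;m_3\Bigr).
\]
In particular, for a prime $p$ and $d_1\ge d_2\ge d_3\ge0$,
\[
N(p^{d_1},p^{d_2},p^{d_3})=
\begin{cases}
p^{d_1}\bigl(1+(d_2+d_3-d_1)(1-p^{-1})\bigr)&\text{if }d_1<d_2+d_3,\\
p^{d_2+d_3}&\text{if }d_1\ge d_2+d_3.
\end{cases}
\]
\end{theorem}

\begin{proof}
It remains to evaluate the sum for $m_i=p^{d_i}$. If $d_1\ge d_2+d_3$, then $m_3\mid q$ and every term equals $m_3$. Otherwise $m_3=qp^e$ with $e=d_2+d_3-d_1>0$, and the sum equals
\[
q^2\sum_{\beta=0}^{p^e-1}\gcd(\beta,p^e)
=q^2\Bigl(p^e+\sum_{j=0}^{e-1}p^j(p^{e-j}-p^{e-j-1})\Bigr)
=qm_3\bigl(1+e(1-p^{-1})\bigr).
\]
Multiplying by $m_2/m_3$ gives the claim.
\end{proof}

The number of isomorphism classes of indecomposable solutions with abelian permutation group, of size $m$ and multipermutation level at most $3$, is thus the sum of $N(m_1,m_2,m_3)$ over all factorisations $m=m_1m_2m_3$ with $m_3\mid m_2\mid m_1$.

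\end{document}
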